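# Persistence, Reversal and a Sharp Energy Threshold for Dynamical Matching on a Symmetric Caldera Potential Energy Surface

Claude

*Autonomous unpublished manuscript*

## Abstract

Trajectories that enter a symmetric caldera over an upper saddle tend to leave through the opposite lower exit. This is called dynamical matching, and simulations have linked its loss to a pitchfork bifurcation of critical points. We prove that this bifurcation is neither sufficient nor necessary for the loss. At low excess energy every entering trajectory is matched, on all calderas with five critical points and on an explicit range of calderas with three. Further from the bifurcation the selectivity is completely reversed. Matching is also destroyed by energy alone. When the tilt of the caldera is small, this happens at a sharp threshold, asymptotically $1.497\ldots$ times the energy gap between the upper and lower saddles. We obtain this constant, and the matched fraction above the threshold, in closed form.

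## 1. Introduction

This paper concerns selectivity on a symmetric caldera potential energy surface (PES), a model for organic reactions that pass through a flat intermediate region. The usual caldera has a central minimum, two upper index-1 saddles and two lower ones. Statistical theories give the two lower exits equal weight. Carpenter [1] found that trajectories instead favor the exit opposite their entrance, the effect now called *dynamical matching*.

The model studied here was introduced by Collins et al. [2]. All their sampled trajectories were matched at excess energy 5, although they expected a small unsampled fraction near the entrance periodic orbit to be unmatched. At excess energies 15 and 30 they saw reflected trajectories. In [3–5] the loss of matching was related to heteroclinic intersections, and it was produced by stretching the PES.

Geng et al. [6] kept the symmetry and lowered the quadratic coefficient $c_1$. They found that matching was partly lost below $c_1\approx1.32$, where the minimum and the lower saddles merge in a pitchfork bifurcation. Along another parameter path they found that matching outlasted the bifurcation [7]. They attributed the difference to the depth of the PES, and concluded that matching is a general feature of calderas with five critical points. The invariant manifolds of the three-saddle caldera were computed in [8]. All of these findings are numerical.

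In this paper we prove four statements about the entering trajectories, with no sampling and no time cutoff.

1. At low excess energy the unmatched fraction is exactly zero, before, at and beyond the bifurcation.
2. For small $c_1$ and low excess energy, *all* entering trajectories take the other lower exit.
3. For small tilt, matching has a sharp energy threshold, and the matched fraction above it obeys an explicit law.
4. Every caldera in the family loses matching at high energy.

The first and fourth statements prove, over parameter ranges, behavior of the kind sampled in [2, 3, 6, 7]. To our knowledge the complete reversal, the threshold and the law are new even as observations.

The paper is organized as follows. Section 2 presents the model. Section 3 locates the bifurcation and reduces the PES to one parameter. Section 4 contains the theorems and their proofs, and Section 5 gives our conclusions.

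## 2. Model

We consider a particle of unit mass on the PES of [2],

$$c_1(x^2+y^2)+c_2y-c_3(x^4+y^4-6x^2y^2),$$

with $c_1\ge0$, $c_2>0$ and $k=-c_3>0$. The *standard values* are $c_2=3$ and $c_3=-0.3$.

For a length $\ell>0$, put $x=\ell(u+z)/\sqrt2$ and $y=\ell(u-z)/\sqrt2$. Measure energy in units of $4k\ell^4$ and time in units of $(4k\ell^2)^{-1/2}$. The energy becomes $E=\frac12(\dot u^2+\dot z^2)+V$, where

$$V(u,z)=\tfrac a2(u^2+z^2)+b(u-z)-\tfrac14(u^4+z^4)+\tfrac32u^2z^2,$$

$$a=\frac{c_1}{2k\ell^2},\qquad b=\frac{c_2}{4\sqrt2\,k\ell^3}.$$

The equations of motion are

$$\ddot u=-b-au+u^3-3uz^2,\qquad \ddot z=b-az+z^3-3u^2z. \tag{1}$$

We write

$$s=-u,\qquad W(s,z)=V(-s,z),\qquad F(u)=V(u,0),\qquad U(z)=V(0,z).$$

The symmetry of the caldera is $W(s,z)=W(z,s)$. The upper right, lower left and lower right channels are $u\to+\infty$, $s\to+\infty$ and $z\to+\infty$ respectively, with the other coordinate bounded.

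## 3. Bifurcation of the Critical Points and Scaling of the Caldera PES

Up to units, the PES depends only on the tilt

$$\chi=\frac{b^2}{a^3}=\frac{kc_2^2}{4c_1^3}\in(0,\infty].$$

The critical points off the $y$-axis satisfy $x^2=3y^2-c_1/(2k)$ and $32ky^3-8c_1y=c_2$. The lower pair therefore reaches the axis at $\chi=8/27$. This gives both the bifurcation value $c_1=1.3158$ of [6] and the value $c_2=22.22$ at $c_1=5$ of [7].

The two bifurcations compared in [7] thus belong to the same Hamiltonian, in energy units that differ by a factor of about $14.4$. At a given $\chi$, the depth affects the dynamics only through its ratio to the excess energy.

There is a unique $m\in(0,2-\sqrt3]$ with

$$\chi=\frac{16m^2(1-m)^2}{(1-4m+m^2)^3},$$

and $m$ increases with $\chi$. Except in Section 4.5, we choose $\ell$ so that

$$a=1-4m+m^2,\qquad b=4m(1-m).$$

The upper right saddle is then $(u,z)=(1,m)$. Its unstable direction is $(-1,m)$, with exponent $\lambda$ given by $\lambda^2=3+3m^2-a$.

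**Table 1.** Corresponding parameter values, with $c_1$ given for the standard $c_2,c_3$.

| $m$ | $\chi$ | $c_1$ | Critical points |
|---|---|---|---|
| $0.03$ | $0.0198$ | $3.241$ | five |
| $\approx0.083$ | $8/27$ | $1.316$ | bifurcation |
| $0.1$ | $0.571$ | $1.057$ | three |
| $2-\sqrt3$ | $\infty$ | $0$ | three |

Let $E_s=V(1,m)$. We denote the excess energy $E-E_s$ by $h$, and by $\Delta E$ when it is expressed in the original units. Define

$$D(u)=E_s-V(u,m)=\tfrac14(1-u^2)^2+\tfrac b2(1-u)^2,$$

$$e=\tfrac12\dot z^2+V(u,z)-V(u,m).$$

Along any trajectory,

$$\tfrac12\dot u^2=h+D(u)-e,\qquad \dot e=3u\dot u\,(z^2-m^2). \tag{2}$$

## 4. Results

By symmetry it suffices to treat entry over the upper right saddle. We first specify the trajectories and the exit criterion.

A trajectory is *entering* if it starts on the segment $\Sigma=\{u=1,\ |z|\le1\}$ and then stays in $0<u<1$ until it reaches the *midline* $u=0$. Its initial direction and its transit time are unrestricted. For $E<1+a$ the rays $z=\pm u$, $u\ge1$, are inaccessible. Hence every passage from the upper right channel to the midline contains an entering trajectory.

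An entering trajectory is *matched* if, from the midline on, $\dot s>0$ and it leaves through the lower left channel. *Dynamical matching holds* if all entering trajectories are matched. Fractions refer to the flux measure $dz\,d\dot z$ on the midline.

### 4.1. Entrance and exit criteria

Let $(q,r)$ be one of the pairs $(s,z)$, $(z,s)$, $(u,z)$, and write the potential as $\mathcal V(q,r)$. For $M\ge0$ put $\Phi_M=\frac12\dot q^2+\mathcal V(q,M)$. By (1),

$$\dot\Phi_M=3q\dot q\,(M^2-r^2). \tag{3}$$

The first lemma is a nonlinear form of the Sonin–Pólya amplitude argument [9].

**Lemma 1.** *Suppose that at some time $q\ge0$, $\dot q>0$, $|r|<M$ and $\Phi_M>E$.*

*(i) Then $|r|<M$ up to the first zero of $\dot q$.*

*(ii) If also $\Phi_M>\sup_{q'\ge q}\mathcal V(q',M)$, then $\dot q$ never vanishes and $q\to\infty$.*

*Proof.* By (3), $\Phi_M$ is nondecreasing while $\dot q>0$ and $|r|<M$. Since $\mathcal V(q,-M)\ge\mathcal V(q,M)$, reaching $|r|=M$ would give $E\ge\Phi_M$, a contradiction. In case (ii), $\frac12\dot q^2=\Phi_M-\mathcal V(q,M)$ stays above a positive constant. ∎

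For $q>0$ these hypotheses survive small changes of the state and of the parameters.

**Lemma 2.** *Let $0<M<1$ and $0<h\le U(M)$. Every entering trajectory reaches the midline with $|z|<M$, $\dot u<0$ and $\frac12\dot u^2\ge F(1)>E_s$.*

*Proof.* The function $V(1,\cdot)$ is strictly convex on $[-1,1]$ with its minimum at $m$, so $F(1)>E_s$. Since $U<0$ on $(0,m]$, we have $M>m$. Also $V(1,\pm M)\ge F(1)+U(M)>E$. Hence $|z|<M$ initially.

The derivative $F'$ has exactly one positive zero $p$, and $p<1$ because $F'(1)=-3m^2$. For $p\le u\le1$ we have $\Phi_0=\frac12\dot u^2+F(u)\ge F(1)$. For $0<u<p$ we have $\ddot u=-F'(u)-3uz^2<0$. Once $u$ is below $p$ it therefore decreases to zero, and $\Phi_0$ is nondecreasing by (3).

Thus $\Phi_0\ge F(1)$ throughout. Reaching $|z|=M$ would give $E\ge\Phi_0+U(M)>E_s+h$, a contradiction. ∎

Let $\gamma$ be the inward branch of the unstable manifold of the saddle. The next lemma is part of the standard local picture near a saddle-center [10].

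**Lemma 3.** *Consider a sequence of entering trajectories with $h_n\to0^+$ and $m_n\to m>0$. After time shifts, a subsequence converges to $\gamma$, with its velocities, on compact time intervals.*

*Proof.* By strict convexity of $V(1,\cdot)$, the initial states converge to the equilibrium. Fix a small $\delta>0$ and put $t=0$ at the first crossing of $u=1-\delta$. The sides $|z|=1$ of the box $1-\delta\le u\le1$, $|z|\le1$ are inaccessible. Hence a subsequence converges to an orbit of energy $E_s$ that stays in the box for all $t\le0$.

Near the saddle, $\{V\le E_s\}$ is a double cone around the unstable direction, and it meets $u=1$ only at its vertex. On the inward half, $\xi=1-u+m(z-m)$ is nonnegative and comparable to the distance from the saddle. Therefore $\ddot\xi=\lambda^2\xi+O(\xi^2)\ge\frac12\lambda^2\xi$.

Being bounded for $t\le0$, $\xi$ decays exponentially as $t\to-\infty$. So does the velocity, by conservation of energy. The limit orbit is thus $\gamma$. ∎

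### 4.2. Matching persists through the bifurcation

**Theorem 1.**

*(a) Dynamical matching holds if $m\le1/25$ and $0<h\le bB(m)$, where*

$$B(m)=\tfrac35a-\sqrt{6b/5}-\tfrac9{25}b>0.02 .$$

*(b) There is $h_0>0$ such that dynamical matching holds for $1/25\le m\le1/10$ and $0<h<h_0$.*

For the standard values, $4k\ell^4b\ge2.73\sqrt{c_1}$. The function $B$ decreases, with $B(0.03)>0.112$ and $B(0.017)>0.252$. Part (a) therefore covers $\Delta E\le0.5$ for all $c_1\ge3.25$, and $\Delta E\le1.5$ at $c_1=5$, where $m<0.017$. The two parts together give a single interval of excess energies on which matching holds for **all $c_1\ge1.06$**.

*Proof of (a).* Take $M^2=6b/5$, so that $U(M)=bB(m)$. By Lemma 2, at the midline $|z|<M$ and $\Phi_M\ge F(1)+U(M)>E$.

For any $s\ge0$ put $X=s^2-1$. Then $(1+s)^2=4+2X-(1-s)^2\ge4+2X-X^2$. The midline value of $\Phi_M$ therefore satisfies

$$\begin{aligned}\Phi_M-W(s,M)&\ge D(-s)+\tfrac32m^2X-\tfrac95bs^2\\&\ge\tfrac14(1-2b)X^2-\left(\tfrac45b-\tfrac32m^2\right)X+\tfrac15b.\end{aligned}$$

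The discriminant of this quadratic is less than $\frac{16}{25}b^2-\frac15b(1-2b)$, which is negative because $b\le0.1536<5/26$. Lemma 1(ii) applies.

*Proof of (b).* We show that $\dot s>0$ along $\gamma$ until the hypotheses of Lemma 1(ii) hold. Lemma 3 and compactness of the range of $m$ then give the result. Along $\gamma$ we have $h=0$.

*Step 1: from the saddle to the midline.* Initially $z>m$, $\dot u<0$ and $e(-\infty)=0$. While $z>m$ and $u>0$, equation (2) shows that $e$ decreases and that $\dot u$ cannot vanish. A return to $z=m$ would require $e\ge0$. Hence $\gamma$ reaches the midline with $z>m$ and $e<0$.

Put $w=1-u$. Since $b\ge0.1536$,

$$|\dot u|\ge\sqrt{2D}=w\sqrt{\tfrac12(1+u)^2+b}\ \ge\ w\,(0.8+0.625u). \tag{4}$$

Let $\zeta=m(1+w)$ be the tangent line to $\gamma$ at the saddle, and put $\eta=z-\zeta$. Equations (1) give $\ddot\eta=R-\partial_\eta P$, where

$$R=2mw^2\left[1+2u+m^2(3+2w)\right]\le mw^2(2.1+4u),$$

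$$P(u,\eta)=\tfrac12(a+3u^2-3\zeta^2+6mu\zeta)\,\eta^2-2mw\eta^3-\tfrac14\eta^4 .$$

As long as $|\eta|\le m$, we have $P\ge(0.245-0.02-0.0025)\eta^2\ge0$ and

$$\partial_uP=\eta^2\left[3(1-m^2)u+6m\zeta+2m\eta\right]\ge0 .$$

Hence $A=(\dot\eta^2+2P)^{1/2}$ satisfies $|\dot\eta|\le A$, $\dot A\le R$ and $A(-\infty)=0$.

For all $u$ we have $2.1+4u\le(2.75+2u)(0.8+0.625u)$. With (4) this gives $dA/dw\le mw(4.75-2w)$, so $A\le mw^2(2.375-\frac23w)$. Using (4) again,

$$\left|\frac{d\eta}{dw}\right|\le mw\,\frac{2.375-\frac23w}{1.425-0.625w}<mw\left(\tfrac53+\tfrac12w\right),\qquad 0<w\le1 .$$

Integration gives $|\eta|<m$, so the assumed bound never fails. At the midline, $m<z<3m$.

*Step 2: from $s=0$ to $s=0.8$.* Put $v=z/m$. Then

$$\frac e{m^2}=\tfrac12\dot v^2+\tfrac32s^2(v^2-1)-\Gamma(v),$$

$$\Gamma(v)=\tfrac12(v-1)(7-v)+2m(v-1)^2+\tfrac14m^2(v^2-1)^2 .$$

We claim that $|v|<Y(s):=3+4.5s$. While this holds, (2) gives

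$$e\le m^2J(s),\qquad J(s)=12s^2+27s^3+15.1875s^4 .$$

Since $J<9(1+s)^2$ on $[0,0.8]$, we have $\dot s^2\ge2D(-s)-2m^2J\ge1.8m(1+s)^2>0$.

A first contact $|v|=Y$ requires $\dot v^2\ge20.25\,\dot s^2$. As $\Gamma(-Y)\le\Gamma(Y)$, at such a contact

$$\dot v^2\le2\Gamma(Y)-27s^3-30.375s^4 .$$

Contact is therefore impossible if

$$\Psi=40.5\left[D(-s)-m^2J\right]-2\Gamma(Y)+27s^3+30.375s^4>0 .$$

The function $\Psi$ is a concave quadratic in $m$, so it suffices to check the endpoints:

$$\Psi|_{m=0}=2.125-9s+27s^3+40.5s^4,$$

$$\Psi|_{m=0.1}=7.495-3.78s-10.935s^2+10.5975s^3+32.29875s^4 .$$

The first is positive because $27s^3-9s\ge-2$. The second is positive on $[0,0.8]$ because $32.29875s^4-10.935s^2>-1$. This proves the claim.

*Step 3: the exit.* At $s=0.8$ take $M=mY=6.6m$. The bound on $e$ gives

$$\Phi_M-E_s\ge m^2\left[13.13-\Gamma(6.6)\right]>0,$$

since $\Gamma(6.6)<11.93$. For every $s\ge0.8$, this value of $\Phi_M$ satisfies

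$$\Phi_M-W(s,M)\ge D(-s)+m^2(13.13-63.84s^2).$$

The right side is concave in $m$ and nonnegative at $m=0$, so it remains to show that it is positive at $m=0.1$. For $s\le1$ this follows from $D(-s)\ge0.72s^2$. For $s\ge1$ it equals

$$\tfrac14s^4-0.9584s^2+0.36s+0.5613\ \ge\ -0.9584^2+0.9213>0 .$$

Lemma 1(ii) applies. ∎

### 4.3. Complete reversal for small $c_1$

**Theorem 2.** *Fix $c_2$ and $c_3$. There is $\delta>0$ such that, for $0\le c_1<\delta$ and $0<\Delta E<\delta$, every entering trajectory leaves through the lower right channel.*

*Proof.* By Lemma 3 it suffices to verify Lemma 1(ii), with $(q,r)=(z,s)$, at a point of $\gamma$ for $c_1=0$. In this case $a=0$, $m=2-\sqrt3$, $b\approx0.78461$ and $E_s<0.431$.

*Step 1: locating a point of $\gamma$.* The variable $Z=u+iz$ satisfies $\ddot Z=-b(1-i)+\bar Z^3$. We write $\gamma$ as

$$Z(t)=1+im+(1-im)\sum_{n\ge1}p_n\left(-e^{\lambda t}\right)^n,\qquad p_1=1 .$$

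With $\omega=e^{i\pi/6}$, substitution gives

$$n^2p_n-\bar p_n=\omega\sum_{j+l=n}\bar p_j\bar p_l+\frac{\omega^2}3\sum_{j+l+l'=n}\bar p_j\bar p_l\bar p_{l'} .$$

The real part of the right side is divided by $n^2-1$ and the imaginary part by $n^2+1$, which yields Table 2.

**Table 2.** The coefficients $p_n$, to six decimals.

| $n$ | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|
| Re $p_n$ | 0.288675 | 0.095833 | 0.035315 | 0.012726 | 0.004493 | 0.001579 |
| Im $p_n$ | 0.100000 | 0.040415 | 0.012500 | 0.003766 | 0.001197 | 0.000399 |

The function $f(q)=q/(1-q/3-q^2/72)=\sum f_nq^n$ solves $(q\,\partial_q)^2f=f+f^2+f^3/3$. By induction, $|p_n|\le f_n$. The recursion $f_n=f_{n-1}/3+f_{n-2}/72$ gives $f_8<0.000876$ and $f_{n+1}\le\frac38f_n$. The series therefore converges at $t=0$, with

$$\sum_{n\ge8}|p_n|<0.00141,\qquad \sum_{n\ge8}n|p_n|<0.01206 .$$

It follows that

$$|Z(0)-(0.2369+0.5465i)|<0.002,\qquad |\dot Z(0)-(-1.051+0.501i)|<0.023 .$$

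Put $\sigma=z+s$ and $d=z-s$. At $t=0$ we then have

$$-\tfrac14<s<0,\quad \dot s>0,\quad 0.54<z<0.549,\quad \dot z>0.478,$$

$$\sigma>0.306,\quad \dot\sigma>1.51,\quad 0.78<d<0.79,\quad -0.583<\dot d<0 .$$

*Step 2: a bound on $s$.* We claim that, as long as $\dot z>0$ and $z\le1.45$,

$$|s|<\max\left(\tfrac14,\ z-\tfrac38\right). \tag{5}$$

The equations of motion are

$$\ddot d=\tfrac12d\,(3\sigma^2-d^2),\qquad \ddot\sigma=2b+\tfrac12\sigma(3d^2-\sigma^2).$$

Consider first the times up to the first zero of $\dot s$. There $s>-1/4$, so it suffices to show that $d>3/8$.

While $\dot d<0$ and $d\ge3/8$, we have $0<\sigma=2z-d<7.5d$. Hence

$$\ddot\sigma+2.5\ddot d=2b-1.25d^3+1.5\sigma d^2+\tfrac12\sigma^2(7.5d-\sigma)>0 .$$

The initial bounds then give $\sigma\ge2.5(0.9-d)$. If $d$ reached $3/8$ in this interval, we would have

$$\dot d^{\,2}\le0.583^2-\int_{3/8}^{0.79}\xi\left[18.75(0.9-\xi)^2-\xi^2\right]d\xi<0.340-0.358<0 .$$

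Here the upper limit $d(0)$ could be replaced by $0.79$ because the integrand is negative on $[0.78,0.79]$.

Suppose instead that $\dot d$ reaches zero. At that time $\ddot d\ge0$, so $C=\frac12(3\sigma^2-d^2)=s^2+4sz+z^2$ is nonnegative. Moreover $\dot C=(2s+4z)\dot s+(4s+2z)\dot z>0$. Thus $d$ increases afterwards, up to the first zero of $\dot s$.

Finally, suppose that $\dot s$ has a first zero, at $s=s_1$. There $\ddot s\le0$, which forces $s_1>0$. Since $W_s\ge0$ and $W_{ss}=3(z^2-s_1^2)>0$ at this point, $\Phi_M>E$ for $M$ slightly larger than $s_1$. Lemma 1(i) gives $|s|<M<z-3/8$ from then on. This proves (5).

*Step 3: the exit.* By (5), $\ddot z\ge b$ for $z\le5/8$, and $\ddot z\ge b+z^3-3z(z-\frac38)^2$ for $5/8\le z\le1.45$. This cubic is concave and is positive at $5/8$. Its integral over $[5/8,1.45]$ exceeds $0.255$, so its partial integrals are nonnegative. Hence $\dot z$ stays positive, and $z$ reaches $1.45$ with

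$$\tfrac12\dot z^2>0.114+0.059+0.255>0.42 .$$

Take $M=1.075$ there. Then $|s|<M$ and $W(M,1.45)>0.22$, so $\Phi_M>E_s$. Also $W_z(M,1.45)<1.2$, and $W_{zz}(M,z)<-2.8$ for $z\ge1.45$. Thus $W(M,z)$ can rise by at most $1.2^2/5.6<0.42$, and Lemma 1(ii) applies. ∎

### 4.4. A sharp energy threshold without a bifurcation

Let $G$ be the energy gap between the upper and lower saddles, in the original units. Define

$$\beta=\frac{\cosh(\pi\sqrt{23}/2)}{\sinh(2\sqrt2\,\pi)},\qquad \Lambda=\left(\beta+\sqrt{1+\beta^2}\right)^2=1.6679\ldots,$$

$$\rho_*=\frac1{\Lambda-1}=1.497\ldots$$

**Theorem 3.** *Fix $\rho>0$, put $\Delta E=\rho G$, and let $\chi\to0$.*

*(a) If $\rho<\rho_*$, dynamical matching holds for all sufficiently small $\chi$.*

*(b) If $\rho>\rho_*$, the matched fraction converges to*

$$1-\frac2\pi\left[\arctan T-\nu\arctan\frac T\Lambda\right]<1,\qquad \nu=1+\frac1\rho,\quad T=\sqrt{\frac{\Lambda(\Lambda-\nu)}{\Lambda\nu-1}} . \tag{6}$$

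*(c) If $\rho>\rho_*$ and $\chi$ is sufficiently small, a nonempty open set of entering trajectories turns back and leaves through the entrance channel.*

The proof uses the scattering matrix of an orbit joining saddle-centers. This tool comes from the study of nonintegrability [11–14], and its relation to quantum scattering was exploited in [13]. Part (c) combines logarithmic winding with reversibility, in the manner of [12].

*Proof.* Put $\mu=h+2b$. At $(-1,m)$ the potential equals $E_s-2b$ and its gradient is $O(m)$. The scaled gap is therefore $2b+O(b^2)$. Consequently $m=O(\mu)$ and $h/\mu\to1/\nu$. We label midline states with $\dot u<0$ by $\xi=(z,\dot z)/\sqrt\mu$. By Lemma 2 with $M=2\sqrt\mu$, the entering states lie in a fixed bounded set.

*Step 1: the limiting problem.* Uniformly for bounded $\xi$ and bounded times, $u\to-\tanh(t/\sqrt2)$ and $z/\sqrt\mu\to v$, where

$$\ddot v+\left[4-3\operatorname{sech}^2(t/\sqrt2)\right]v=0,\qquad (v,\dot v)(0)=\xi .$$

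For the equation $\ddot v+[\kappa^2-U_0\operatorname{sech}^2(\alpha t)]v=0$ with $4U_0>\alpha^2$, the ratio of the reflection and transmission probabilities is [15]

$$\frac{\cosh^2\left(\frac\pi2\sqrt{4U_0/\alpha^2-1}\right)}{\sinh^2(\pi\kappa/\alpha)} .$$

In our case this equals $\beta^2$. A real solution asymptotic to $\operatorname{Re}(A_\pm e^{2it})$ as $t\to\pm\infty$ thus has $A_+=\alpha_1A_-+\alpha_2\bar A_-$, with $|\alpha_1|^2=1+\beta^2$ and $|\alpha_2|=\beta$. This map has singular values $\Lambda^{\pm1/2}$. In suitable linear coordinates, the quadratic forms $Q_\pm(\xi)=\lim_{t\to\pm\infty}\frac12(\dot v^2+4v^2)$ are therefore

$$Q_-=X_1^2+X_2^2,\qquad Q_+=\Lambda X_1^2+\Lambda^{-1}X_2^2 . \tag{7}$$

*Step 2: the two bottlenecks.* Let $\xi$ range over a bounded set. Apply Lemma 1(i) in both time directions, with $M=C\sqrt\mu$ and $C$ large. It gives $|z|<C\sqrt\mu$ up to the first zero of $\dot u$. By (2), $de/du=O(\mu)$ for $|u|\le2$, however slowly the trajectory moves.

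Given $\varepsilon>0$, choose $\delta\in(0,\varepsilon)$ small and then take $\mu$ small. By Step 1 the trajectory reaches $u=\mp(1-\delta)$ monotonically, with $e/\mu$ close to $Q_\pm$. The bound on $de/du$ then gives $|e/\mu-Q_\pm|<\varepsilon$ for $1-\delta\le|u|\le1+\delta$, up to the first zero of $\dot u$. In these ranges (2) reads

$$\tfrac12\dot u^2=\tfrac14(1-u^2)^2+\mu\begin{cases}1-Q_++O(\varepsilon)&\text{near }u=-1,\\[2pt] 1/\nu-Q_-+O(\varepsilon)&\text{near }u=1.\end{cases} \tag{8}$$

Let $\varepsilon'$ be a sufficiently large fixed multiple of $\varepsilon$. Equation (8) has four consequences.

- If $Q_+<1-\varepsilon'$, the trajectory reaches $s=1+\delta$ with $\dot s>0$. Beyond this point $W(s,M)$ decreases, so Lemma 1(ii) gives a direct exit to the lower left.
- If $Q_+>1+\varepsilon'$, it cannot reach $s=1$ with $\dot s>0$ throughout, so it is not matched.
- If $Q_-<1/\nu-\varepsilon'$, the first argument applies backward in time. The trajectory comes from the upper right channel and is entering.
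- If the trajectory is entering, then $Q_-<1/\nu+\varepsilon'$. Indeed, it is monotone from $u=p=1-O(m^2)$ to the midline, by the proof of Lemma 2, so (8) holds at $u=p$.

*Step 3: parts (a) and (b).* The condition $\rho<\rho_*$ is equivalent to $\Lambda<\nu$. Since $Q_+\le\Lambda Q_-$, it implies $Q_+<1-\varepsilon'$ for every entering state when $\varepsilon$ is small. This proves (a).

In general, Step 2 shows that the matched fraction tends to the fraction of the disc $Q_-\le1/\nu$ lying in the ellipse $Q_+\le1$. Rescale the disc to radius one. For $1<\nu<\Lambda$, the two boundaries meet in the first quadrant at the polar angle $\arctan T$. The part of that quadrant of the disc outside the ellipse has area $\frac12\arctan T-\frac\nu2\arctan(T/\Lambda)$. This gives (6).

*Step 4: part (c).* Fix $0<g_2<\Lambda/\nu-1$, and let $0<g_1<g_2$. On the ray $X_2=0$, $X_1>0$, take the states with $Q_+=1+g$, where $g_1\le g\le g_2$. For small $\mu$ they all come from the upper right channel. Below, $\mu$ is small depending on $g_1$, but the $O(1)$ bounds do not depend on $g_1$.

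Before the first zero of $\dot s$ we have $\dot s^2=\frac12(1-s^2)^2+O(\mu)$. Fix a large $K$. For $1-s\ge K\sqrt\mu$,

$$\frac{dt}{ds}=\frac{\sqrt2}{1-s^2}\left[1+O\!\left(\frac\mu{(1-s)^2}\right)\right]. \tag{9}$$

The trajectory thus reaches $s=1-K\sqrt\mu$ at time $t_\mu+O(1)$, where $t_\mu=\sqrt2\operatorname{artanh}(1-K\sqrt\mu)$.

From there, $X=(1-s)/\sqrt\mu$ satisfies $\ddot X=2X+O(\sqrt\mu)$. It starts with $X=K$ and, by (8), with $\dot X=-\sqrt{2K^2-2g}+o(1)$. Hence $\dot s$ has a simple first zero, depending continuously on $g$, at the time

$$\tau(g)=t_\mu+\tfrac1{\sqrt2}\operatorname{arcosh}(K/\sqrt g)+O(1).$$

Write $2z=A\sin\vartheta$ and $\dot z=A\cos\vartheta$. On $[0,\tau]$ we have $e\ge e(0)-\frac32m^2$ and $e\le\frac12A^2+O(\mu^{3/2})$. Since $e(0)/\mu\to\frac12|\xi|^2$, the ratio $A/\sqrt\mu$ is bounded below. Also $\ddot z+4z=3(1-s^2)z+O(\mu)$. Therefore

$$\dot\vartheta=2-\frac{2z(\ddot z+4z)}{A^2}=2+O(1-s^2)+O(\sqrt\mu).$$

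By (9), $\int_0^\tau(1-s^2)\,dt=O(1)$, and $\sqrt\mu\,\tau\to0$. Thus $\vartheta(\tau)=2\tau+O(1)$.

For small $g_1$ this angle varies by more than $\pi$ over $[g_1,g_2]$. Hence $\dot z(\tau)=\dot s(\tau)=0$ for some $g$. That trajectory retraces its path and leaves through the upper right channel, where it satisfies Lemma 1(ii). So do all nearby trajectories. ∎

As $\rho\to\infty$, expression (6) tends to $\frac4\pi\arctan\Lambda^{-1/2}\approx0.839$. For fixed $c_2,c_3$ and $c_1\to\infty$, the threshold is $\Delta E\sim\rho_*c_2\sqrt{c_1/k}$.

At $c_1=5$ this leading term is about 18. Reflected trajectories were sampled at 15 but not at 5 in [2], so the leading term has the right size there but is an overestimate.

### 4.5. Loss of matching on every caldera

**Theorem 4.** *Fix any $c_1\ge0$, $c_2>0$ and $c_3<0$. At every sufficiently high energy, a nonempty open set of trajectories comes from the upper right channel and leaves through the lower right channel.*

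*Proof.* Choose $\ell$ so that $E=2$. Then $a,b\to0$ as the original energy grows. It suffices to find one orbit for $a=b=0$ that satisfies Lemma 1(ii) at both ends.

Take $u=z=1$ and $-\dot u=\dot z=1$. While $0\le u\le1\le z$, we have $\ddot u\le0$, hence $\dot u\le-1$. We also have $\ddot z\ge1-3u^2$, so

$$\dot z\ge1-\int_{1/\sqrt3}^1(3u^2-1)\,du>0.6 .$$

These bounds therefore persist until $u=0$.

With $(q,r)=(z,s)$, the function $\Phi_1$ increases from $3/2$. Conservation of energy gives $\dot u^2\le2(2-\Phi_1)+3z^2\le4z^2$. By (3), at $u=0$,

$$\Phi_1\ge\tfrac32+0.9\int_0^1(1-u^2)\,du=2.1 .$$

This exceeds both $E=2$ and $\max_zW(1,z)=2$, so Lemma 1(ii) applies. The orbit is invariant under $(u,z,t)\mapsto(z,u,-t)$, which gives the backward statement. ∎

## 5. Conclusions

The number of critical points of a symmetric caldera does not decide whether dynamical matching holds. For the standard parameters and low excess energy, every entering trajectory is matched when $c_1\ge1.06$, a range that contains the pitchfork bifurcation at $c_1=1.3158$. Near $c_1=0$ every entering trajectory takes the other lower exit. Raising the energy destroys matching on every caldera in the family, with no change of symmetry or of critical points. For small tilt the loss occurs at $\Delta E\sim1.497\,G$, and the matched fraction then follows (6).

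The energy intervals in Theorems 1(b) and 2 are not explicit. In particular, we do not settle the case $\Delta E=0.5$ with $c_1<3.25$, so our results do not contradict the finite-time counts in [6]. The threshold of Theorem 3 is sharp in the limit of small tilt. Its corrections at finite tilt, and the exact location of the low-energy transition in $0<c_1<1.06$, remain open.
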